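\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Cubes and simplices in polytopes of small defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that every convex polytope of large dimension has a face which is an $\ell$-simplex or a combinatorial $k$-cube. We prove this for all polytopes whose defect, a combinatorial measure of the distance from a product of simplices, is at most a fixed fraction $c<1/\ell^2$ of the dimension. In particular the conjecture holds for arbitrary sections of cubes up to a codimension linear in the dimension, and for centrally symmetric $d$-polytopes with at most $(2+2c)d$ facets. No simplicity, genericity or rationality is assumed. The conjecture for unrestricted polytopes is not settled here.

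The main step shows that a polytope of defect $\delta$ without $\ell$-simplex faces has a face of codimension at most $(\ell^2-1)\delta$ in which the vertices outside each facet again form a face.
\end{abstract}
\maketitle

\section{Introduction}

A classical theme in the theory of convex polytopes is that high dimension forces small faces. Euler's formula shows that every $3$-polytope has a face with at most five sides, and Kalai \cite{Kalai} proved that every polytope of dimension at least $5$ has a triangle or a quadrilateral among its faces. He proposed the following generalization.

\begin{conjecture}\cite{Kalai}\label{conj}
For all $\ell,k\geq 2$, every polytope of sufficiently large dimension has a face which is an $\ell$-simplex or is combinatorially equivalent to a $k$-cube.
\end{conjecture}

For \emph{simple} polytopes, in which each vertex lies on as many facets as the dimension, Kalai proved the case $\ell=2$. De Loera, Fang, Guo, Lu and Zheng \cite{DFGLZ} recently proved all cases for simple polytopes. Without simplicity, the results known to us beyond $\ell=k=2$ bound the size of a face but do not identify it. Thus Meisinger, Kleinschmidt and Kalai \cite{MKK} found a $3$-face of bounded size in every rational polytope of dimension at least $9$, and by \cite{DFGLZ} every polytope of dimension at least $15$ has a $3$-face with at most $13$ facets.

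We prove the conjecture for a class of polytopes which may be degenerate at every vertex. Let $P$ be a $d$-polytope with $N(P)$ facets. Call a set of facets a \emph{block} if its members have no common point, and let $\nu(P)$ be the largest number of blocks that can be chosen without using any facet twice. Define the \emph{defect}
\[
\delta(P):=N(P)-d-\nu(P).
\]
A vertex lies on at least $d$ facets and misses a member of every block, so $\delta(P)\geq0$. Products of simplices, and in particular simplices and cubes, have defect $0$.

Say that a polytope is \emph{combinatorially two-level} if for each facet $X$, the vertices outside $X$ form the vertex set of a face. Our first result finds a large face of this kind (see Section \ref{twolevel}).

\begin{theorem}\label{structure}
Let $\ell\geq2$, and let $P$ be a polytope with no $\ell$-simplex face. Then $P$ has a nonempty combinatorially two-level face of codimension at most $(\ell^2-1)\,\delta(P)$.
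\end{theorem}

From it we derive the main result (see Section \ref{cubes}).

\begin{theorem}\label{main}
For all $\ell,k\geq2$ there is a constant $C=C(\ell,k)$ such that every $d$-polytope $P$ with
\[
d\geq \ell^2\,\delta(P)+C
\]
has a face which is an $\ell$-simplex or a combinatorial $k$-cube.
\end{theorem}

The coefficient of $\delta(P)$ does not depend on $k$. The constant $C$ comes from Ramsey's theorem, and we make no attempt to optimize it.

It is instructive to look at polygons. A triangle has defect $0$, and for $n\geq4$ an $n$-gon has defect $\lceil n/2\rceil-2$. So the polygons of defect $0$ are the triangles and quadrilaterals, and these are also the only combinatorially two-level polygons.

The defect is easy to estimate from a description of $P$ by linear constraints. In Section \ref{examples} this gives the following.

\begin{corollary}\label{applications}
Let $C=C(\ell,k)$ and $r\leq(d-C)/\ell^2$. A $d$-polytope $P$ has an $\ell$-simplex or a combinatorial $k$-cube as a face in each of these cases.
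\begin{enumerate}
\item[(i)] $P=\{x\in\R^n: Ax=b,\ u_i\leq x_i\leq v_i \text{ for all } i\}$, where $A$ is any real matrix of rank at most $r$.
\item[(ii)] More generally, $P$ is the intersection of a combinatorial product of simplices with at most $r$ hyperplanes and closed half-spaces.
\item[(iii)] $P$ is centrally symmetric and has at most $2(d+r)$ facets.
\end{enumerate}
\end{corollary}

Section \ref{relation} explains what separates these results from the whole of Conjecture \ref{conj}.

\section{Two-level faces of small codimension}\label{twolevel}

This section proves the first theorem.

\vskip.1in\noindent\textbf{Theorem \ref{structure}.} \textit{Let $\ell\geq2$, and let $P$ be a polytope with no $\ell$-simplex face. Then $P$ has a nonempty combinatorially two-level face of codimension at most $(\ell^2-1)\,\delta(P)$.}\vskip.1in

We use \cite{Ziegler} for standard facts on polytopes. Facets are understood to be nonempty, so a point has no facets and is combinatorially two-level. We will often use that each facet of a face $F$ of $P$ has the form $F\cap X$ for a facet $X$ of $P$.

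To follow the defect from a polytope to its faces, it helps to allow redundant constraints. A \emph{system} on a nonempty polytope $F$ consists of
\begin{enumerate}
\item[$\bullet$] a finite indexed family of faces of $F$, called \emph{members}, among which every facet occurs (repetitions, the empty face and $F$ itself are allowed), and
\item[$\bullet$] some pairwise disjoint subfamilies, called \emph{blocks}, each having empty intersection.
\end{enumerate}
A member belonging to no block is \emph{single}. The \emph{defect} of the system is
\[
\#\{\text{members}\}-\#\{\text{blocks}\}-\dim F,
\]
and it is non-negative for the same reason that $\delta(F)$ is. There are two basic operations on systems.
\begin{enumerate}
\item[$\bullet$] \emph{Restriction.} Call a subfamily $A$ \emph{transversal} if its intersection $F'$ is nonempty and has codimension $|A|$ in $F$. (The empty subfamily is transversal.) In this case remove the members in $A$, and intersect all others with $F'$. What remains of each block has empty intersection in $F'$, so we get a system on $F'$ with the same defect.
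\item[$\bullet$] \emph{Deletion.} Remove a member $Z$ which is not a facet, or which repeats another member. If $Z$ is single, the defect drops by one. If $Z$ lies in a block, declare the other members of that block to be single; then the defect is unchanged.
\end{enumerate}
Repeated deletion shows that $\delta(F)$ is the least defect of a system on $F$. Restricting to one facet at a time then gives
\begin{equation}\label{monotone}
\delta(F')\leq\delta(F)\qquad\text{for every nonempty face $F'$ of $F$.}
\end{equation}

Convexity enters through the next lemma.

\begin{lemma}\label{key}
Let $F$ be a polytope with no $\ell$-simplex face, $X$ a facet of $F$, and $Y$ a face, possibly empty, which is disjoint from $X$. Suppose that some vertex of $F$ lies outside $X\cup Y$. Then there are a vertex $w\notin X\cup Y$ and at most $\ell-1$ facets containing $w$ whose intersection is disjoint from $X$.

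In particular, taking $Y=\varnothing$, every facet of $F$ belongs to a set of at most $\ell$ facets with no common point.
\end{lemma}

We postpone its proof to the end of the section, and first use it to simplify systems.

Consider a system on a polytope $F$ with no $\ell$-simplex face, and a member $X$ which is a facet. Assume either that $X$ is single, or that the vertices outside $X$ are not the vertex set of a face. If $X$ is single, put $Y=\varnothing$. Otherwise let $Y$ be the intersection of the other members of its block. In both cases $Y$ is disjoint from $X$, and by our assumption some vertex lies outside $X\cup Y$.

Lemma \ref{key} now gives a subfamily $A_0$ with empty intersection and $|A_0|\leq\ell$, consisting of $X$ and of members containing a vertex $w\notin Y$. \emph{No block is contained in $A_0$.} Indeed, each block has a member other than $X$ which misses $w$. This is clear for a block not containing $X$, and for a block containing $X$ it holds because $w\notin Y$.

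Since $A_0$ is not transversal, it contains a minimal non-transversal subfamily $A$. Choose $Z\in A$, taking $Z$ single if $A$ has a single member. Restrict along the transversal subfamily $A\setminus\{Z\}$, arriving at a face $F'$. The face $Z\cap F'$ is not a facet of $F'$, because $A$ is not transversal, so we can delete it. We call this whole procedure a \emph{reduction}. It lowers the dimension by at most $\ell-1$, and it is of one of two types.
\begin{enumerate}
\item[(a)] If $Z$ is single, the defect drops by one, and the number of single members drops by at most $\ell$.
\item[(b)] If $Z$ is not single, the defect is unchanged, and the number of single members increases. Indeed, $A$ has no single member, while the block of $Z$ has a member outside $A$, which becomes single.
\end{enumerate}

Reductions of type (b) cannot go on for long, because single members are scarce.

\begin{lemma}\label{singles}
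A system of defect $\delta$ on a polytope with no $\ell$-simplex face has at most $\ell\delta$ single members.
\end{lemma}

\begin{proof}
We use induction on the number of members. Suppose that there is a block, and let $Z$ be one of its members. If $Z$ is a facet, restrict to it, and otherwise delete it. Either way the defect is unchanged and the number of single members does not drop, so induction applies.

Suppose instead that all members are single. If the polytope is a point, their number is $\delta$. Otherwise any facet gives a reduction, which must be of type (a). By induction at most $\ell(\delta-1)$ single members remain, so there were at most $\ell\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Start with a system on $P$ of defect $\delta(P)$. As long as the current face is not combinatorially two-level, one of its facets gives a reduction, which we perform. If the current system has defect $\delta$ and $s$ single members, put
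\[
\psi=(\ell+1)\delta-s .
\]
Both types of reduction lower $\psi$ by at least one. Initially $\psi\leq(\ell+1)\delta(P)$, and $\psi\geq0$ throughout by Lemma \ref{singles}. The process therefore stops after at most $(\ell+1)\delta(P)$ reductions, each of which lowers the dimension by at most $\ell-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $x,y$ be affine functions which are non-negative on $F$ and vanish there exactly on $X,Y$ respectively. Then $x+y>0$ on $F$. Among the vertices outside $X$, let $w$ minimize $x/(x+y)$, and let $\lambda$ be the minimum. By hypothesis $0<\lambda<1$, so $w\notin X\cup Y$. The affine function
\[
\varphi=x-\lambda(x+y)
\]
vanishes at $w$, is negative on $X$, and is non-negative at every vertex outside $X$.

Take $w$ as the origin of the affine span of $F$. The facets through $w$ are defined by linear functions $f_j\geq0$, for $j\in J$, and the cone of $F$ at $w$ is
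\[
K=\{u: f_j(u)\geq0\text{ for all }j\in J\}.
\]
For generic positive numbers $\varepsilon_j$, the polyhedron
\[
K'=\{u: f_j(u)\geq-\varepsilon_j\text{ for all }j\in J\}
\]
is nonempty and pointed, has recession cone $K$, and has exactly $\dim F$ tight inequalities at each vertex. Among the vertices of $K'$, let $v$ minimize $\varphi$. The functions $f_j$ which are tight at $v$, say for $j\in B$, form a basis of the dual space. Let $(u_j)_{j\in B}$ be the dual basis; these vectors are the directions of the edges of $K'$ at $v$. Write
\[
\varphi=\sum_{j\in B}c_jf_j,\qquad B^-=\{j\in B: c_j<0\}.
\]
On the intersection of the facets $F\cap\{f_j=0\}$ with $j\in B^-$ we have $\varphi\geq0$. So this intersection misses $X$, and it remains to show that $|B^-|\leq\ell-1$.

For $j\in B^-$, the function $\varphi$ strictly decreases along the edge of $K'$ leaving $v$ in the direction $u_j$. By the choice of $v$ this edge has no second vertex, so $u_j\in K$. Consider the face
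\[
G=F\cap\{f_j=0\text{ for all }j\in B\setminus B^-\}.
\]
Its cone at $w$ contains the $u_j$ with $j\in B^-$. It is generated by them, since any $u$ in this cone equals $\sum_{j\in B^-}f_j(u)u_j$ with $f_j(u)\geq0$. Hence $G$ has exactly $|B^-|$ edges at $w$. At their other endpoints $\varphi<0$, so these endpoints lie in $X$. Since $x(w)>0$, the inequality $x\geq0$ cuts out of the cone the simplex spanned by $w$ and these endpoints. The face $G$ lies in this simplex and contains its vertices. So $G$ is a simplex of dimension $|B^-|$, and therefore $|B^-|\leq\ell-1$.
\end{proof}

\begin{remark}
For $\ell=2$, the last assertion of Lemma \ref{key} recovers the theorem of G.~Blind and R.~Blind \cite{BB} that a polytope without triangular faces has two disjoint facets. For simple polytopes, the link between simplex faces and small sets of facets with empty intersection is familiar from toric geometry. It appears in Reid's description of extremal rays \cite{Reid} and in Batyrev's primitive collections \cite{Batyrev}. What we need in addition is to allow degenerate vertices, and to keep $w$ outside a prescribed face $Y$.
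\end{remark}

\section{Cubes derived from two-level faces}\label{cubes}

We turn to the main result.

\vskip.1in\noindent\textbf{Theorem \ref{main}.} \textit{For all $\ell,k\geq2$ there is a constant $C=C(\ell,k)$ such that every $d$-polytope $P$ with $d\geq\ell^2\delta(P)+C$ has a face which is an $\ell$-simplex or a combinatorial $k$-cube.}\vskip.1in

Every nonempty face of a combinatorially two-level polytope is again combinatorially two-level, as one sees by intersecting it with a facet and with the complementary face. Call a vertex of an $m$-polytope \emph{simple} if it lies on exactly $m$ edges. We need two lemmas.

\begin{lemma}\label{simplevertex}
Let $\ell,m\geq2$, and let $H$ be a polytope of dimension $h\geq2$ with no $\ell$-simplex face. If
\[
N(H)^m<\Bigl(\frac{\ell}{\ell-1}\Bigr)^{h},
\]
then some $m$-dimensional face of $H$ has a simple vertex.
\end{lemma}

\begin{lemma}\label{ramsey}
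For all $\ell,k\geq2$ there is an $m\geq2$ such that every combinatorially two-level $m$-polytope with a simple vertex has a face which is an $\ell$-simplex or a combinatorial $k$-cube.
\end{lemma}

We deduce the theorem first, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Take $m$ from Lemma \ref{ramsey}, and choose $C\geq2$ such that $(4h)^m<(\ell/(\ell-1))^h$ for all $h\geq C$. Suppose that $P$ has no $\ell$-simplex face. By Theorem \ref{structure} it has a combinatorially two-level face $H$ of dimension
\[
h\geq d-(\ell^2-1)\delta(P)\geq\delta(P)+C .
\]
A block of facets has at least two members, so $\nu(H)\leq N(H)/2$. Together with \eqref{monotone} this gives
\[
N(H)\leq2\bigl(h+\delta(H)\bigr)\leq2\bigl(h+\delta(P)\bigr)\leq4h .
\]
By Lemma \ref{simplevertex}, some $m$-face of $H$ has a simple vertex. By Lemma \ref{ramsey}, that face has a combinatorial $k$-cube as a face.
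\end{proof}

\begin{proof}[Proof of Lemma \ref{simplevertex}]
By Lemma \ref{key}, some set of at most $\ell$ facets of $H$ has no common point. One of these facets contains at most a fraction $1-1/\ell$ of the vertices. By induction on the dimension, $H$ therefore has at least $(\ell/(\ell-1))^h$ vertices.

At most $N(H)^m$ vertices are intersections of $m$ or fewer facets, so some vertex $o$ is not. In the vertex figure at $o$, any $m$ or fewer facets then have a common point. Lemma \ref{key}, applied to the vertex figure with $m$ in place of $\ell$, shows that it has an $m$-simplex face, and hence an $(m-1)$-simplex face. The latter corresponds to an $m$-face of $H$ in which $o$ is simple.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ramsey}]
Let $G$ be a combinatorially two-level $m$-polytope with a simple vertex. Choose affine coordinates $t_1,\ldots,t_m$ in which this vertex is the origin and its neighbors are the unit vectors $e_1,\ldots,e_m$. Then $G$ lies in the non-negative orthant. Its faces through the origin are
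\[
G_S=G\cap\{t_a=0\text{ for all }a\notin S\},\qquad S\subseteq\{1,\ldots,m\},
\]
and $\dim G_S=|S|$. The \emph{support} of a vertex is the set of indices of its nonzero coordinates.

Put $q=\max(k,\ell^2)$. If $m$ is large enough, Ramsey's theorem \cite{Ramsey} gives a set $S$ of size $q$ such that, for each $j$ with $2\leq j\leq\ell$, either all or none of the $j$-subsets of $S$ are supports of vertices. If the answer is ``none'' for every such $j$, then $G_T$ is an $\ell$-simplex for any $\ell$-subset $T$ of $S$, and we are done. Otherwise let $p$ be the least $j$ for which the answer is ``all''. For each $p$-subset $T$ of $S$, fix a vertex $v_T$ with support $T$.

We next determine the facets of $G_S$ which miss the origin. Let $Y$ be one of them. Its complementary face contains the origin, so it equals $G_{S\setminus Q}$ for some nonempty $Q\subseteq S$. Thus
\begin{equation}\label{facetQ}
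\text{a vertex of $G_S$ lies in $Y$ if and only if its support meets $Q$.}
\end{equation}
In particular $Q$ determines $Y$, and we write $Y=Y_Q$.

\smallskip
\noindent\textbf{Claim 1.} The sets $Q$ which occur are exactly the $(p-1)$-subsets of $S$, together possibly with smaller sets.

Suppose that $Q$ contains a $p$-set $T$. Then $Y_Q\cap G_T$ is a proper face of $G_T$ containing $e_a$ for all $a\in T$. It lies in the hyperplane $\sum_{a\in T}t_a=1$, and so it is the simplex $\conv\{e_a:a\in T\}$. But by \eqref{facetQ} it also has the vertex $v_T$, a contradiction. Hence $|Q|\leq p-1$.

Conversely, if $|Q|=p-1$, then $G_Q$ is a simplex by the minimality of $p$. Its facet $\conv\{e_a:a\in Q\}$ is cut out by a facet $Y_{Q'}$ of $G_S$. Here $Q'\supseteq Q$, and so $Q'=Q$. This proves the claim.

\smallskip
\noindent\textbf{Claim 2.} $p=2$.

Suppose that $p\geq3$, and fix $a\in S$. Since $q\geq p^2$, we can choose $(p-1)$-sets $Q_1,\ldots,Q_p$ in $S$ which meet pairwise exactly in $\{a\}$ and leave at least $p$ elements of $S$ unused. Put
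\[
Z_0=G_S,\qquad Z_j=Y_{Q_1}\cap\cdots\cap Y_{Q_j}\quad(1\leq j\leq p).
\]
For each $j$ there is a $p$-set $T$ which meets $Q_1,\ldots,Q_{j-1}$ and avoids $Q_j$: take one element from each $Q_i\setminus\{a\}$ with $i<j$, and add unused elements. By \eqref{facetQ}, the vertex $v_T$ lies in $Z_{j-1}$ but not in $Z_j$. Consequently $\dim Z_p\leq q-p$.

On the other hand, $Z_p$ contains every vertex of $G_S$ whose support contains $a$. Among these are $e_a$ and the $q-p+1$ vertices $v_{Q_1\cup\{b\}}$ with $b\in S\setminus Q_1$. They are affinely independent, since $v_{Q_1\cup\{b\}}$ is the only one of them with $t_b\neq0$. So $\dim Z_p\geq q-p+1$, and this contradiction proves the claim.

\smallskip
It follows that $G_S$ has exactly $2q$ facets, and they form the disjoint pairs $G_{S\setminus\{a\}}$, $Y_{\{a\}}$ for $a\in S$. Each vertex lies on at least $q$ facets, hence on exactly one from each pair. So $G_S$ is simple, and moving along the $q$ edges at a vertex exchanges the two facets of each pair in turn. All $2^q$ choices therefore occur, and $G_S$ is a combinatorial $q$-cube. As $q\geq k$, the lemma follows.
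\end{proof}

\begin{remark}
A polytope is \emph{two-level} in the usual sense if the vertices outside each facet lie in one hyperplane parallel to that facet. A two-level polytope with a simple vertex is affinely equivalent to the stable set polytope of a perfect graph; see \cite{GPT,BFFFMP}. For such polytopes Lemma \ref{ramsey} is just Ramsey's theorem for graphs. The combinatorial notion is wider, since it includes the bipyramid over a triangle, and this is why Claim 2 is needed.
\end{remark}

\section{Examples}\label{examples}

We now give sources of polytopes to which Theorem \ref{main} applies. They rest on the fact that one linear constraint, in whatever position, costs at most one unit of defect.

\begin{proposition}\label{cut}
Let $P$ be a polytope, and let $P'$ be its intersection with a hyperplane or a closed half-space. If $P'$ is nonempty, then $\delta(P')\leq\delta(P)+1$.
\end{proposition}

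\begin{proof}
If $P'$ is a face of $P$, use \eqref{monotone}. Otherwise take a system on $P$ of defect $\delta(P)$, and intersect all of its members with $P'$. The blocks still have empty intersection. For a hyperplane this is already a system on $P'$, and the dimension has dropped by one. For a half-space the dimension is unchanged, and we add the new facet as a single member. In both cases we obtain a system on $P'$ of defect $\delta(P)+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
By Theorem \ref{main} it suffices to show that $\delta(P)\leq r$. In a combinatorial product of simplices of positive dimension, the facets coming from any one factor form a block, so the defect is $0$. Proposition \ref{cut} then gives (ii), and (i) is the special case of a box. In (iii) the pairs of opposite facets are blocks, so $\delta(P)=N(P)/2-d\leq r$.
\end{proof}

These polytopes need not have any simple vertex. For example, for $n\geq4$ the hypersimplex
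\[
\{x\in[0,1]^n: x_1+\cdots+x_n=2\}
\]
has none, and neither does a product of $r$ copies of it, which is a section of a cube of codimension $r$. Nor does the corollary follow by perturbing $P$ to a simple polytope and applying \cite{DFGLZ}, because a cube or simplex found after the perturbation may collapse when the perturbation is removed.

The linear dependence on the defect in Theorem \ref{structure} cannot be improved. Let $P$ be a product of $r$ pentagons. It has dimension $2r$, it has $5r$ facets, and it has no triangular face. Every block contains a block from a single factor, so $\nu(P)=2r$ and $\delta(P)=r$. A combinatorially two-level face of $P$ can have no pentagonal factor, and hence has codimension at least $r$.

\section{Relation to the full conjecture of Kalai}\label{relation}

Every polytope is affinely equivalent to a section of a cube: embed it by the functions defining its facets, scaled to take values in $[0,1]$. So Corollary \ref{applications}(i), with no restriction on the rank, would be all of Conjecture \ref{conj}. We have proved it only for rank up to $(d-C)/\ell^2$. The restriction arises because our reductions may spend about $\ell^2$ dimensions for each unit of defect that they remove.

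Theorem \ref{main} does, however, replace the search for a face of an exact combinatorial type by an inequality with room for a linear error.

\begin{corollary}
Fix $\ell\geq2$ and $0<c<1/\ell^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Conjecture \ref{conj} holds for this $\ell$ and all $k$.
\item[(ii)] For every $n$, every polytope of sufficiently large dimension with no $\ell$-simplex face has a face $F$ with $\dim F\geq n$ and $\delta(F)\leq c\dim F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cubes have defect $0$, so (i) implies (ii). For the converse, given $k$, take $n\geq C(\ell,k)/(1-c\ell^2)$ and apply Theorem \ref{main} to $F$.
\end{proof}

We do not know how to prove (ii) for arbitrary polytopes.

\end{document}
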